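\documentclass[3p,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\st}{\mathbb{R}^d}
\newcommand{\D}{\mathbb{D}([0,\infty),\mathbb{R}^d)}
\newcommand{\LD}{\textbf{LD}$(\phi_0)$}

\begin{document}
\begin{frontmatter}

\title{Convergence to L\'evy stable processes under strong mixing:\\ an exact criterion for small jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For strongly mixing sequences of regularly varying vectors with index $\alpha\in[1,2)$, the known characterization of $J_1$ convergence to a L\'evy stable process assumes that small jumps are negligible. We determine exactly which combinations of a marginal law, a mixing rate and a moment bound on the number of exceedances make this assumption redundant. No mixing rate short of $m$-dependence is enough on its own. Under Davis's condition $D'$ and for tails of order $u^{-\alpha}$, the optimal rate is $o(n^{-2(\alpha-1)})$ if $\alpha>1$ and $o((\log n)^{-2})$ if $\alpha=1$.
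\end{abstract}

\begin{keyword}
L\'evy stable processes\sep functional limit theorem\sep Skorohod topology\sep strong mixing\sep small jumps
\MSC 60F17\sep 60F05\sep 60G52\sep 60G70
\end{keyword}
\end{frontmatter}

\section{Introduction}

Consider a strictly stationary sequence $\{Z_j:j\ge1\}$ in $\st$ with marginal law $F$, and put $p(u)=\Pr(|Z_1|>u)$. We call $Z_1$, or $F$, \emph{regularly varying with index} $\alpha\in(0,2)$ if, for some probability measure $\sigma$ on the unit sphere,
\[
\Pr(|Z_1|>tu,\ Z_1/|Z_1|\in A)/p(u)\to t^{-\alpha}\sigma(A),\qquad u\to\infty,
\]
for all $t>0$ and all $\sigma$-continuity sets $A$. In this case we choose $b_n$ with $np(b_n)\to1$ and set
\[
X_n(t)=\frac1{b_n}\Bigl(\sum_{j\le nt}Z_j-tn\E\bigl(Z_1I(|Z_1|\le b_n)\bigr)\Bigr),\qquad t\ge0.
\]
For independent $Z_j$ we have $X_n\xrightarrow{d}X$ in $\D$ with the $J_1$ topology. Here $X$ is a L\'evy $\alpha$-stable process whose L\'evy measure $\Pi$ is the vague limit of $nF(b_n\,\cdot)$; see \cite{resnick}. The letter $X$ will always denote this process.

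Let $\F_a^b=\sigma\{Z_j:a\le j\le b\}$ and
\[
\phi_0(l)=\sup\{|\Pr(A\cap B)-\Pr(A)\Pr(B)|:A\in\F_1^k,\ B\in\F_{k+l}^\infty,\ k\ge1\}.
\]
The sequence is \emph{strongly mixing} if $\phi_0(l)\to0$. Tyran-Kami\'nska \cite[Theorem 1.1]{tk} proved that, for a strongly mixing sequence with regularly varying marginal, $X_n\xrightarrow{d}X$ is equivalent to the following local dependence condition.
\begin{description}
\item[\LD] For each $\varepsilon>0$ there are integers $r_n,l_n\to\infty$ with $r_n=o(n)$, $l_n=o(r_n)$, $n\phi_0(l_n)=o(r_n)$ and
\begin{equation}\label{e:ld}
\Pr\bigl(\max_{2\le j\le r_n}|Z_j|>\varepsilon b_n\bigm||Z_1|>\varepsilon b_n\bigr)\to0.
\end{equation}
\end{description}
For $\alpha\ge1$, however, her theorem has one more hypothesis. Write
\[
Y_j(v)=Z_jI(|Z_j|\le v)-\E\bigl(Z_1I(|Z_1|\le v)\bigr),\qquad M_k(v)=\max_{1\le i\le k}\Bigl|\sum_{j\le i}Y_j(v)\Bigr|.
\]
The hypothesis is that small jumps are negligible:
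\begin{equation}\label{e:sj}
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\Pr\bigl(M_n(\varepsilon b_n)\ge\delta b_n\bigr)=0\qquad\text{for all }\delta>0.
\end{equation}
This is a maximal inequality over the whole sample, and it is often the main obstacle in applications. One would like to delete it, perhaps at the price of a fast mixing rate. We show that this is impossible, and we find exactly what has to be added.

The answer involves $F$ and two further data. The first is a \emph{rate function}, that is, a nonincreasing $\phi\colon\mathbb N\to[0,1]$ tending to $0$. It defines a block length
\[
m_n=\min\{m\ge1:n\phi(m)\le m\}.
\]
The second is a \emph{Young function}, by which we mean a convex increasing bijection $\Phi$ of $[0,\infty)$ such that $\Phi(1)=1$, $\Phi(x)/x\to\infty$ as $x\to\infty$, and $\Phi(ax)\le a^R\Phi(x)$ for some $R>1$ and all $a\ge1$, $x\ge0$. We write $\Psi=\Phi^{-1}$. Let $N_k(u)=\#\{j\le k:|Z_j|>u\}$ and $\ell(u)=\lceil1/p(u)\rceil$, and consider the condition
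\begin{description}
\item[\textbf{M}$(\Phi)$] $\quad\sup\bigl\{\E\,\Phi\bigl(N_{\ell(u)}(u)\bigr):u>0,\ p(u)>0\bigr\}<\infty$.
\end{description}
Under regular variation this just says that $\sup_n\E\,\Phi(N_n(b_n))<\infty$. Every strongly mixing sequence with a regularly varying marginal and \LD{} satisfies \textbf{M}$(\Phi)$ for some $\Phi$ (Remark~\ref{r:all}). Our criterion consists of two conditions on the triple $(F,\phi,\Phi)$:
\begin{gather}
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1{b_n}\int_0^{\varepsilon b_n}\min\{m_n,\Psi(np(u))\}\,du=0,\tag{A}\label{A}\\
\lim_{n\to\infty}\frac{m_n}{b_n}\int_0^{b_n}\min\{1,p(u)\Psi(n/m_n)\}\,du=0.\tag{B}\label{B}
\end{gather}
Informally, $m_n$ is the longest atypical stretch that the mixing rate allows in a sample of size $n$. The two conditions say that the small values in such a stretch cannot add up to the order $b_n$.

\begin{theorem}\label{t:main}
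Let $Z_1$ be regularly varying with index $\alpha\in(0,2)$, let $\phi_0\le\phi$, and assume \textbf{M}$(\Phi)$. If \eqref{A} and \eqref{B} hold, then \eqref{e:sj} holds. Consequently, $X_n\xrightarrow{d}X$ in $\D$ if and only if \LD{} holds.
\end{theorem}

The criterion is exact for every triple $(F,\phi,\Phi)$. It remains exact if one assumes absolute regularity, with coefficients $\beta(l)\ge\phi_0(l)$, and asks only for a one-dimensional stable limit.

\begin{theorem}\label{t:conv}
Let $F$ be regularly varying with index $\alpha\in(0,2)$, let $\phi$ be a rate function and $\Phi$ a Young function. Suppose that \eqref{A} or \eqref{B} fails. Then there are a strictly stationary sequence with marginal law $F$ and a unit vector $e$ such that:
\begin{enumerate}
\item $\beta(l)\le\phi(l)$ for all $l\ge1$, and both \textbf{M}$(\Phi)$ and \LD{} hold;
\item under no choice of centering and norming constants does $\sum_{j\le n}\langle Z_j,e\rangle$ converge in distribution to a non-degenerate stable law.
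\end{enumerate}
In particular, $X_n$ does not converge to $X$. If $\Phi(x)=x^2$ and \eqref{B} fails, the sequence can be chosen so that also
\begin{equation}\label{e:pair}
\Pr(|Z_1|>u,\ |Z_j|>u)\le Cp(u)^2\qquad\text{for all }u>0,\ j\ge2.
\end{equation}
\end{theorem}

For $\alpha<1$, conditions \eqref{A} and \eqref{B} always hold. For $\alpha\ge1$ the situation is quite different.

\begin{corollary}\label{c:norate}
Let $F$ be regularly varying with index $\alpha\in[1,2)$ and let $\phi$ be any strictly positive rate function. There is a strictly stationary sequence with marginal law $F$, with $\beta\le\phi$ and \LD, for which $X_n$ does not converge to $X$.
\end{corollary}

For power moments the criterion becomes explicit.

\begin{corollary}\label{c:power}
Let $F$ be regularly varying with index $\alpha\in[1,2)$, let $\Phi(x)=x^s$ with $s>1$, and put $\theta=s(\alpha-1)/(s-1)$.
\begin{enumerate}
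\item If $s\le\alpha$ and $\phi$ is strictly positive, then \eqref{A} fails. If $s>\alpha$, then \eqref{A} holds.
\item If $\phi(l)=O(l^{-\gamma})$ for some $\gamma>\theta$, then \eqref{B} holds.
\item If $p(u)\asymp u^{-\alpha}$ as $u\to\infty$, then \eqref{B} holds if and only if
\[
\phi(l)=o(l^{-\theta})\quad(\alpha>1),\qquad\phi(l)=o\bigl((\log l)^{-s/(s-1)}\bigr)\quad(\alpha=1).
\]
\end{enumerate}
\end{corollary}

The case $s=2$ covers condition $D'$ of Davis \cite{davis}:
\begin{equation}\label{e:D}
\lim_{k\to\infty}\limsup_{n\to\infty}n\sum_{j=2}^{[n/k]}\Pr(|Z_1|>\varepsilon b_n,\ |Z_j|>\varepsilon b_n)=0\qquad\text{for all }\varepsilon>0.
\end{equation}

\begin{corollary}\label{c:D}
Let $Z_1$ be regularly varying with index $\alpha\in[1,2)$ and assume \eqref{e:D}. If $\phi_0(l)=O(l^{-\gamma})$ for some $\gamma>2(\alpha-1)$, then $X_n\xrightarrow{d}X$ in $\D$. When $p(u)\asymp u^{-\alpha}$ it is enough that
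\[
\phi_0(l)=o(l^{-2(\alpha-1)})\quad(\alpha>1),\qquad\phi_0(l)=o((\log l)^{-2})\quad(\alpha=1).
\]
For such $F$ and any rate function $\phi$ that is not of this order, there is a counterexample satisfying \eqref{e:D} and $\phi_0\le\phi$.
\end{corollary}

We also obtain a characterization in which neither regular variation nor \eqref{e:sj} is assumed. In \cite[Corollary 1.4]{tk} such a statement is given for $m$-dependent sequences.

\begin{corollary}\label{c:char}
Let $\alpha\in[1,2)$ and $s>\alpha$. Suppose that a strictly stationary sequence satisfies \textbf{M}$(x^s)$ and $\phi_0(l)=O(l^{-\gamma})$ for some $\gamma>s(\alpha-1)/(s-1)$. Then the processes $B_n^{-1}(\sum_{j\le nt}Z_j-ta_n)$ converge in $\D$ to a non-degenerate L\'evy $\alpha$-stable process, for some $B_n>0$ and $a_n\in\st$, if and only if $Z_1$ is regularly varying with index $\alpha$ and \LD{} holds.
\end{corollary}

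Section~\ref{s:small} reduces \eqref{e:sj} to an estimate for a single block of length $m_n$. Theorem~\ref{t:main} and the corollaries are derived in Section~\ref{s:lim}, and Theorem~\ref{t:conv} is proved in Section~\ref{s:ex}. We stress that \eqref{A} and \eqref{B} are necessary for a class of sequences. An individual member of the class, an i.i.d.\ sequence for instance, may converge although they fail.

Hypotheses like \eqref{e:sj} are already present in \cite{davis}. They reappear in the limit theorems with clustering of Davis and Hsing \cite{dh} and of Basrak, Krizmani\'c and Segers \cite{bks}. The first assertion of Theorem~\ref{t:main} does not use \LD, so it verifies the small values hypothesis of the last two papers as well. Krizmani\'c \cite{kriz} restated the characterization of \cite{tk} through the extremal index and studied the necessity of regular variation. The sufficient condition for \eqref{e:sj} in \cite[Lemma 4.8]{tk} is $\sum_j\rho(2^j)<\infty$, where $\rho$ is the maximal correlation coefficient; see \cite{jk,samur} for earlier results under $\rho$-mixing and uniform mixing. We extend that lemma in Proposition~\ref{p:rho}. Other authors avoid \eqref{e:sj} by using truncated mixed moments \cite{bjmw,bnp} or a drift condition \cite{mw}, and obtain convergence of one- or finite-dimensional distributions. Recently Nicol, Singh and T\"or\"ok \cite{nst} verified the version of \eqref{e:sj} without the maximum for distance observables on exponentially mixing Young towers. We know of no earlier optimal strong mixing rate for this problem.

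Our notion of optimality is modelled on that of Doukhan, Massart and Rio \cite{dmr} for Gaussian limits. The splitting of bounded blocks into a martingale and an $L^1$ remainder is in the spirit of Rio's maximal inequalities \cite{rio}. Recursions over scales are familiar from the theory of $\rho$-mixing \cite{ibr75,pel}. Counterexamples built from rare events on widely separated scales go back at least to Herrndorf \cite{herr}, and Smith \cite{smith} used rare clusters that disappear from the limiting point process.

\section{Preliminaries}

The letters $c,C$ denote positive constants that may change from line to line. We use Karamata's theorem and the regular variation of $b_n$, with index $1/\alpha$, as in \cite{bgt}.

\subsection{Mixing coefficients}
The coefficient $\beta(l)$ is the supremum over $k$ of the total variation distance between the joint law of $(Z_j)_{j\le k}$ and $(Z_j)_{j\ge k+l}$ and the product of their laws. The coefficient $\rho(l)$ is the supremum over $k$ of the correlations between elements of $L^2(\F_1^k)$ and $L^2(\F_{k+l}^\infty)$.

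If $W$ is an $\F_{k+l}^\infty$-measurable vector with $|W|\le a$, then Ibragimov's covariance inequality \cite{ibr62}, applied to each coordinate, gives
\begin{equation}\label{e:cov}
\E\bigl|\E(W\mid\F_1^k)-\E W\bigr|\le4da\,\phi_0(l).
\end{equation}
The sequence $m_n$ is nondecreasing, $m_n\le n$ and $m_n=o(n)$. If $\phi$ is strictly positive, then $m_n\to\infty$.

\subsection{Young functions and exceedances}
A Young function is superadditive. Its inverse is concave, $\Psi(y)/y$ decreases to $0$, and
\begin{equation}\label{e:psi}
a^{1/R}\Psi(y)\le\Psi(ay)\le a\Psi(y),\qquad a\ge1.
\end{equation}
Define
\begin{equation}\label{e:lam}
\lambda_n^*(u)=\max\{\Psi(np(u)),\,m_np(u)\Psi(n/m_n)\}=w\Psi(np(u)/w),\qquad w=1\vee m_np(u).
\end{equation}
The second equality follows from \eqref{e:psi}.

By stationarity and convexity, for any positive integer $a$,
\begin{equation}\label{e:win}
\E\,\Phi(N_{ak}(u)/a)\le\E\,\Phi(N_k(u)),\qquad\text{so that}\quad\E\,\Phi(N_{ak}(u))\le a^R\,\E\,\Phi(N_k(u)).
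\end{equation}
For regularly varying $Z_1$ it follows that \textbf{M}$(\Phi)$ is equivalent to $\sup_n\E\,\Phi(N_n(b_n))<\infty$. Indeed, $n\le2\ell(b_n)$ for large $n$. Conversely, for large $u$ and $n=[1/(2p(u))]$ we have $b_n<u$ and $\ell(u)\le3n$.

Let $N$ be a sum of independent Bernoulli variables with $\E N=\Lambda$. From $\E e^{tN}\le\exp(\Lambda(e^t-1))$, with $t=1/(1\vee\Lambda)$, we get
\begin{equation}\label{e:ber}
\E\,\Phi(N)\le C\Phi(1\vee\Lambda),\qquad\text{and}\qquad\E N^R\le C\Lambda\quad\text{if }\Lambda\le1.
\end{equation}

\subsection{Point processes}
Besides the theorem quoted in the Introduction, we use two results from \cite{tk}.
\begin{description}
\item[(P1)] If $B_n^{-1}(\sum_{j\le nt}Z_j-ta_n)$ converges in $\D$ to a L\'evy process with no Gaussian part and L\'evy measure $\Pi'$, then the point processes with points $(j/n,Z_j/B_n)$ converge to a Poisson process with mean measure $\mathrm{Leb}\times\Pi'$ \cite[Theorem 3.1]{tk}.
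\item[(P2)] For a strongly mixing sequence with regularly varying marginal, the point processes with points $(j/n,Z_j/b_n)$ converge to a Poisson process with mean measure $\mathrm{Leb}\times\Pi$ if and only if \LD{} holds \cite[Theorems 4.2 and 4.6, Remark 4.3]{tk}.
\end{description}

\section{A local condition for negligibility of small jumps}\label{s:small}

In this section we assume neither \textbf{M}$(\Phi)$ nor \LD.

\begin{theorem}\label{t:local}
Let $Z_1$ be regularly varying with index $\alpha\in(0,2)$ and let $\phi_0\le\phi$. Suppose that for every $\delta>0$ there is $\varepsilon>0$ such that, for all large $n$,
\begin{equation}\label{e:local}
\sup_{0<v\le\varepsilon b_n}\frac n{m_n}\,\E\bigl(M_{m_n}(v)-\delta b_n\bigr)^+\le\delta b_n.
\end{equation}
Then $\lim_{\varepsilon\to0}\limsup_{n\to\infty}b_n^{-1}\E M_n(\varepsilon b_n)=0$. In particular, \eqref{e:sj} holds.
\end{theorem}

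We measure size by the function $h(y)=\min(y,y^2)$. It is increasing and satisfies $h(a+b)\le4(h(a)+h(b))$. The next lemma compares two scales $x$ and $y$.

\begin{lemma}\label{l:step}
Let $\phi_0\le\phi$, $m=m_n$, $q=m/n$ and $v,x,y>0$. If $\E(M_m(v)-y)^+\le qy$, then for all $k\ge m$
\[
\frac nk\,\E h\Bigl(\frac{M_k(v)}x\Bigr)\le C_0\frac{y^2}{x^2}\,\frac nm\,\E h\Bigl(\frac{M_m(v)}y\Bigr)+C_0\frac yx,
\]
where $C_0$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $J=\lceil k/m\rceil\le2k/m$. For $i\le J$ let $W_i$ be the sum of the $Y_j(v)$ over $(i-1)m<j\le im$. Let $W_i^*$ be the largest norm of a partial sum within this block, so that $W_i^*$ is distributed as $M_m(v)$. Put $W_i'=W_iI(W_i^*\le2y)$. By assumption,
\[
\E\bigl(W_i^*I(W_i^*>2y)\bigr)\le2\E(W_i^*-y)^+\le2qy.
\]
Since $\E W_i=0$, this gives $|\E W_i'|\le2qy$.

Let $\G_i=\F_1^{im}$, and let $\G_i$ be trivial for $i\le0$. Since $\phi(m)\le q$, inequality \eqref{e:cov} yields
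\[
\E|\E(W_i'\mid\G_{i-2})|\le(8d+2)qy.
\]
The vectors $\xi_i=W_i'-\E(W_i'\mid\G_{i-2})$ with even $i$ are martingale differences, and so are those with odd $i$. We have $M_k(v)\le U+V$, where
\begin{align*}
U&=\max_{t\le J}\Bigl|\sum_{i\le t,\ i\text{ even}}\xi_i\Bigr|+\max_{t\le J}\Bigl|\sum_{i\le t,\ i\text{ odd}}\xi_i\Bigr|+\max_{i\le J}W_i^*I(W_i^*\le2y),\\
V&=\sum_{i\le J}\bigl(|\E(W_i'\mid\G_{i-2})|+2W_i^*I(W_i^*>2y)\bigr).
\end{align*}
Thus $\E V\le(8d+6)Jqy$. By Doob's inequality,
\[
\E U^2\le15J\,\E\bigl((W_1^*)^2I(W_1^*\le2y)\bigr)\le30Jy^2\,\E h(W_1^*/y).
\]
The lemma follows from $h((U+V)/x)\le4(U^2/x^2+V/x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Define
\[
g(n)=\sup\Bigl\{\frac nk\,\E h\bigl(M_k(v)/b_n\bigr):k\ge m_n,\ 0<v\le b_n\Bigr\}.
\]
Since $M_k(v)\le2kv$, we have $g(n)\le2n$.

Let $\delta\in(0,1)$ and $n'=\lceil\delta n\rceil$, so that $b_{n'}/b_n\to\delta^{1/\alpha}$. Apply \eqref{e:local} with $\delta^{1/\alpha}/2$ in place of $\delta$. We obtain $\varepsilon_\delta\in(0,\delta^{1/\alpha}/2)$ such that, for large $n$ and all $v\le\varepsilon_\delta b_n$, the hypothesis of Lemma~\ref{l:step} holds with $y=b_{n'}$. For such $v$ we also have $v\le b_{n'}$, and $m_n\ge m_{n'}$. Hence
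\begin{equation}\label{e:rec}
\frac nk\,\E h\Bigl(\frac{M_k(v)}x\Bigr)\le C_0\frac{b_{n'}^2}{x^2}\,\frac n{n'}\,g(n')+C_0\frac{b_{n'}}x,\qquad k\ge m_n,\ v\le\varepsilon_\delta b_n,\ x>0.
\end{equation}

We first show that $g$ is bounded. As $\alpha<2$, we can fix $\delta$ with $4C_0\delta^{2/\alpha-1}<1/2$. For $v\le b_n$,
\[
\E\bigl|M_k(v)-M_k(v\wedge\varepsilon_\delta b_n)\bigr|\le2kb_np(\varepsilon_\delta b_n).
\]
Together with \eqref{e:rec} for $x=b_n$, this gives, for all $n$ beyond some $n_0$,
\[
g(n)\le4C_0\frac{b_{n'}^2}{b_n^2}\,\frac n{n'}\,g(n')+4C_0\frac{b_{n'}}{b_n}+8np(\varepsilon_\delta b_n)\le\tfrac12g(n')+C.
\]
We may assume that $n'<n$ for these $n$. Induction then gives $G:=\sup_ng(n)\le\max(2n_0,2C)$.

Now let $\delta\in(0,1)$ and $\eta>0$ be arbitrary. By \eqref{e:rec} with $k=n$ and $x=\eta b_n$, for all $\varepsilon\le\varepsilon_\delta$,
\[
\limsup_{n\to\infty}\E h\Bigl(\frac{M_n(\varepsilon b_n)}{\eta b_n}\Bigr)\le C_0G\eta^{-2}\delta^{2/\alpha-1}+C_0\eta^{-1}\delta^{1/\alpha}.
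\]
The right-hand side tends to $0$ with $\delta$. Since $y\le1+h(y)$, we obtain
\[
\limsup_{\varepsilon\to0}\limsup_{n\to\infty}b_n^{-1}\E M_n(\varepsilon b_n)\le\eta,
\]
and $\eta$ was arbitrary.
\end{proof}

\section{Limit theorems for stationary sequences}\label{s:lim}

We now verify \eqref{e:local}. Put
\[
D_n^*(v)=\int_0^v\min\{m_n,\lambda_n^*(u)\}\,du.
\]

\begin{lemma}\label{l:block}
Let $Z_1$ be regularly varying and assume \textbf{M}$(\Phi)$, with the supremum at most $K$, where $K\ge1$. If $y\ge6KD_n^*(v)$, then $\E(M_{m_n}(v)-y)^+\le ym_n/n$.
\end{lemma}

\begin{proof}
Write $m=m_n$ and $q=m/n$. For fixed $u>0$ write $p=p(u)$, $\ell=\ell(u)$ and $w=1\vee mp$. We claim that
\begin{equation}\label{e:mom}
\E\,\Phi\bigl(N_m(u)/(2w)\bigr)\le Kmp/w.
\end{equation}
If $m\le\ell$, superadditivity gives $[\ell/m]\,\E\,\Phi(N_m(u))\le K$. Hence $\E\,\Phi(N_m(u))\le2Kmp$, and \eqref{e:mom} follows by convexity. If $m>\ell$, then $w=mp$ and $\lceil m/\ell\rceil\le2w$, so \eqref{e:mom} follows from \eqref{e:win}.

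Let $B$ be an event of probability $t>0$. Jensen's inequality on $B$, together with \eqref{e:mom} and \eqref{e:psi}, gives
\[
\E(N_m(u);B)\le2Kwt\,\Psi\Bigl(\frac{mp}{wt}\Bigr)\le2K(t+q)\,w\,\Psi\Bigl(\frac{mp}{wq}\Bigr)=2K(t+q)\lambda_n^*(u).
\]
In the second step we used the monotonicity of $\Psi$ if $t\ge q$, and that of $t\mapsto t\Psi(a/t)$ if $t<q$. Trivially we also have $\E(N_m(u);B)\le mt$. Let
\[
T=\sum_{j\le m}|Z_j|I(|Z_j|\le v)\le\int_0^vN_m(u)\,du.
\]
Integrating over $u$, we get $\E(T;B)\le2K(t+q)D_n^*(v)$. In particular, $\E T\le4KD_n^*(v)$. Since $M_m(v)\le T+\E T$,
\[
\E(M_m(v)-y;B)\le(6KD_n^*(v)-y)t+2KqD_n^*(v)\le qy.
\]
It remains to take $B=\{M_m(v)>y\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{A} and \eqref{B}, $\lim_{\varepsilon\to0}\limsup_nD_n^*(\varepsilon b_n)/b_n=0$. Lemma~\ref{l:block} with $y=\delta b_n$ therefore gives \eqref{e:local}, and Theorem~\ref{t:local} gives \eqref{e:sj}. The last assertion now follows from \cite[Theorem 1.1]{tk}.
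\end{proof}

\begin{remark}\label{r:small}
If $\alpha<1$, then $\int_0^{\varepsilon b_n}np(u)\,du\sim\varepsilon^{1-\alpha}b_n/(1-\alpha)$. Since $\Psi(y)\le y$ for $y\ge1$ and $\Psi(y)=o(y)$, conditions \eqref{A} and \eqref{B} hold for all $\phi$ and $\Phi$.
\end{remark}

\begin{remark}\label{r:all}
Suppose that the sequence is strongly mixing, that $Z_1$ is regularly varying and that \LD{} holds. By (P2), $N_n(b_n)$ converges in distribution to a Poisson variable with mean $1$. The means converge too, so these variables are uniformly integrable. In the lemma of de la Vall\'ee Poussin the function can be chosen of moderate growth \cite{meyer}. Hence \textbf{M}$(\Phi)$ holds for some Young function $\Phi$.
\end{remark}

\begin{proof}[Proof of Corollaries~\ref{c:norate} and~\ref{c:power}]
If $\phi$ is strictly positive, then $m_n\to\infty$. Substituting $u=tb_n$ and using Fatou's lemma, we see that \eqref{A} fails whenever
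\[
\int_0^1\Psi(t^{-\alpha})\,dt=\infty.
\]
This happens for $\Phi(x)=x\log(e+x)/\log(e+1)$ and every $\alpha\ge1$, so Corollary~\ref{c:norate} follows from Theorem~\ref{t:conv}. It also happens for $\Phi(x)=x^s$ with $s\le\alpha$. If $s>\alpha$, then
\[
\int_0^{\varepsilon b_n}(np(u))^{1/s}\,du\sim\frac{\varepsilon^{1-\alpha/s}}{1-\alpha/s}\,b_n,
\]
which gives \eqref{A}.

For \eqref{B}, put $K_n=(n/m_n)^{1/s}\in[1,n^{1/s}]$ and $H_n=\int_0^{b_n}\min\{1,K_np(u)\}\,du$. Since $p(u)=u^{-\alpha+o(1)}$ and $\alpha\ge1$, we have $H_n\le K_n^{1/\alpha}n^{o(1)}$. Note that $1+\theta=(s\alpha-1)/(s-1)$, whence
\[
m_nK_n^{1/\alpha}n^{-1/\alpha}=\bigl(m_nn^{-1/(1+\theta)}\bigr)^{1-1/(s\alpha)}.
\]
If $\phi(l)=O(l^{-\gamma})$, then $m_n=O(n^{1/(1+\gamma)})$. As $b_n=n^{1/\alpha+o(1)}$, condition \eqref{B} follows when $\gamma>\theta$.

Now let $p(u)\asymp u^{-\alpha}$, so that $b_n\asymp n^{1/\alpha}$. If $\alpha>1$, then $H_n\asymp K_n^{1/\alpha}$, and \eqref{B} means that $m_n=o(n^{1/(1+\theta)})$. If $\alpha=1$, then $H_n\asymp K_n\log n$, and \eqref{B} means that $m_n=o(n(\log n)^{-s/(s-1)})$. These are the stated conditions on $\phi$, because $m_n\le l$ if and only if $\phi(l)\le l/n$.
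\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:D}]
Under strong mixing, \eqref{e:D} implies \LD{} by \cite[Corollary 1.2]{tk}. For a sufficiently large fixed $k$ it also shows that
\[
\E N_{[n/k]}(b_n)^2\le np(b_n)+2n\sum_{j=2}^{[n/k]}\Pr(|Z_1|>b_n,\ |Z_j|>b_n)
\]
is bounded in $n$. By \eqref{e:win}, \textbf{M}$(x^2)$ holds. We may thus apply Theorem~\ref{t:main} and Corollary~\ref{c:power} with $\phi=\phi_0$ and $s=2$. The counterexample is given by Theorem~\ref{t:conv}, since \eqref{e:pair} implies \eqref{e:D}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:char}]
Sufficiency follows from Theorem~\ref{t:main} and Corollary~\ref{c:power}.

Conversely, suppose that the processes converge, and let $\Pi'\ne0$ be the L\'evy measure of the limit. Fix $\varepsilon>0$ and put $u_n=\varepsilon B_n$. By (P1), $p(u_n)>0$ for large $n$, and $N_{k_n}(u_n)\to0$ in probability whenever $k_n=o(n)$. In particular $p(\varepsilon B_n)\to0$ for each $\varepsilon$, which forces $B_n\to\infty$.

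The variables $N_{\ell(u_n)}(u_n)$ are uniformly integrable and have mean at least $1$. Hence $\ell(u_n)/n$ cannot tend to $0$ along any subsequence, and $n\le C\ell(u_n)$ for large $n$. By \eqref{e:win}, the variables $N_n(u_n)$ are uniformly integrable. The mean measures in (P1) therefore converge, that is, $nF(B_n\,\cdot)\to\Pi'$ vaguely. Thus $Z_1$ is regularly varying with index $\alpha$, and $B_n/b_n$ has a positive finite limit. Now (P2) gives \LD.
\end{proof}

For $\rho$-mixing sequences no rate is needed. The next result contains \cite[Lemma 4.8]{tk}, because $\sum_j\rho(2^j)<\infty$ implies \textbf{M}$(x^2)$ by the variance bound of \cite[Lemma 3.4]{pel}.

\begin{proposition}\label{p:rho}
Let $Z_1$ be regularly varying with index $\alpha\in[1,2)$. If $\rho(l)\to0$ and \textbf{M}$(x^s)$ holds for some $s>\alpha$, then \eqref{e:sj} holds.
\end{proposition}

\begin{proof}
We may assume that $s<2$. Fix $\eta>0$ with $\gamma:=1/s+\eta<1/\alpha$.

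Let $\{W_i\}$ be a real stationary sequence whose maximal correlation coefficients are at most $\rho(\cdot)$. First suppose that it has mean $0$ and variance $1$. Let $a(k)$ and $a^*(k)$ be the $L^2$ norms of $\sum_{i\le k}W_i$ and of $\max_{t\le k}|\sum_{i\le t}W_i|$. For every $l\ge1$,
\[
a(2k)\le(2+2\rho(l))^{1/2}a(k)+2l,\qquad a^*(2k)\le\sqrt2\,a^*(k)+a(k).
\]
Fixing $l$ large, we get $a^*(k)\le Ck^{1/2+\eta}$. For a general $W_1\in L^s$, truncate at the level $k^{1/s}\|W_1\|_s$. Use this bound below that level and the triangle inequality in $L^1$ above it. We obtain
\begin{equation}\label{e:rho}
\E\max_{t\le k}\Bigl|\sum_{i\le t}(W_i-\E W_i)\Bigr|\le Ck^\gamma\|W_1\|_s,
\end{equation}
where $C$ depends only on $\rho(\cdot)$ and $\eta$.

Let $\varepsilon<1$, let $n$ be large, and let $u=2^{-i}\varepsilon b_n$ with $i\ge1$. Center the vectors $Z_jI(u<|Z_j|\le2u)$, $j\le n$, and group them in $k\le2np(u)$ blocks of length $\ell(u)$. By \textbf{M}$(x^s)$, the sum of their norms over one block has $L^s$ norm at most $Cu$. The largest of these $k$ sums therefore has mean at most $Cuk^{1/s}$. Applying \eqref{e:rho} to the coordinates of the block sums, we find that the maximal partial sum of these vectors has mean at most $Cu(np(u))^\gamma$. Summation over $i$ gives
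\[
\E M_n(\varepsilon b_n)\le C\int_0^{\varepsilon b_n}(np(u))^\gamma\,du\sim\frac{C\varepsilon^{1-\alpha\gamma}}{1-\alpha\gamma}\,b_n.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:conv}}\label{s:ex}

We insert into an independent sequence rare bursts of length $m_n$, whose terms are small compared with $b_n$ but point in a common direction. By Remark~\ref{r:small}, $\alpha\ge1$.

\subsection{The law within a burst}

If \eqref{B} fails, let $\lambda_n(u)=m_np(u)\Psi(n/m_n)$. Otherwise let $\lambda_n=\lambda_n^*$. In both cases $\lambda_n$ is nonincreasing and
\begin{equation}\label{e:sand}
m_np(u)\Psi(n/m_n)\le\lambda_n(u)\le\lambda_n^*(u).
\end{equation}
Put $D_n(v)=\int_0^v\min\{m_n,\lambda_n(u)\}\,du$. There is $\eta>0$ such that
\[
\limsup_{n\to\infty}D_n(\varepsilon b_n)/b_n>\eta\qquad\text{for all }\varepsilon\in(0,1).
\]
If \eqref{B} holds, this is the failure of \eqref{A}. If \eqref{B} fails, it follows from
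\[
D_n(b_n)-D_n(\varepsilon b_n)\le b_nm_np(\varepsilon b_n)\Psi(n/m_n)=o(b_n).
\]

Hence there are an infinite set $\mathcal N\subset\mathbb N$ and levels $v_n=o(b_n)$ with $D_n(v_n)\ge\eta b_n$ for $n\in\mathcal N$. From now on $n$ runs through $\mathcal N$. Since $m_n=o(n)$, we may increase $v_n$, keeping $v_n=o(b_n)$, so that it is a power of $2$ and $m_np(v_n)\to0$. Then $v_n\to\infty$ and $np(v_n)\to\infty$. Moreover $m_n\to\infty$, because $D_n(v_n)\le m_nv_n$.

Let $e$ be a point of the support of $\sigma$. Choose $a\in(0,1)$ such that the cap $\{s:\langle s,e\rangle>a\}$ is a $\sigma$-continuity set. This cap has positive measure, so $\langle X(1),e\rangle$ is a non-degenerate stable variable.

\begin{lemma}\label{l:nu}
For large $n\in\mathcal N$ there are probability measures $\nu^{(n)}$ on $\{z:|z|\le v_n,\ \langle z,e\rangle>0\}$ and numbers $\delta_n\to0$ such that:
\begin{enumerate}
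\item[(a)] $(m_n/n)\,\nu^{(n)}\le\delta_nF$;
\item[(b)] $m_n\nu^{(n)}(|z|>u)\le C\lambda_n(u)$ for all $u>0$;
\item[(c)] $\Delta_n:=m_n\int\langle z,e\rangle\,\nu^{(n)}(dz)\ge cb_n$, and $m_n\int_0^{v_n}p(u)\,du=o(\Delta_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$ and write $v=2^I$. Let
\[
E_i=\{z:2^{i-1}<|z|\le2^i,\ \langle z,e\rangle>a|z|\}.
\]
By regular variation and \eqref{e:psi}, for all $i$ beyond an index that does not depend on $n$,
\begin{equation}\label{e:geo}
F(E_i)\ge cp(2^i),\qquad\lambda(2^i)\ge(3/2)^{1/R}\lambda(2^{i+1}).
\end{equation}
Let $i_0$ be the largest $i\le I$ with $\lambda(2^i)\ge m$. Since $\Psi(n/m)\to\infty$, the lower bound in \eqref{e:sand} shows that $i_0$ exists for large $n$ and tends to infinity. For $i_0\le i\le I$ put $\kappa_i=\min\{m,\lambda(2^i)\}$, and let $\kappa=\sum_i\kappa_i$. By \eqref{e:geo}, $m\le\kappa\le Cm$. Define
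\[
\nu=\sum_{i=i_0}^I\frac{\kappa_i}\kappa\,F(\,\cdot\mid E_i).
\]

On $E_i$ the density of $(m/n)\nu$ with respect to $F$ is at most
\[
\frac{C\lambda(2^i)}{np(2^i)}\le C\max\Bigl\{\frac{\Psi(np(v))}{np(v)},\frac{\Psi(n/m)}{n/m}\Bigr\}=:\delta_n\to0.
\]
This proves (a).

Assertion (b) is clear for $u\ge v$. It is also clear for $u<2^{i_0}$, where $\lambda(u)\ge m$. If $2^{i-1}\le u<2^i$ with $i_0<i\le I$, then \eqref{e:geo} gives
\[
m\nu(|z|>u)\le\sum_{j\ge i}\kappa_j\le C\lambda(2^i)\le C\lambda(u).
\]

For (c), note that $D(v)\le2^{i_0}m+\sum_{i_0\le i<I}2^i\kappa_i\le2\sum_i2^i\kappa_i$. Therefore
\[
\Delta\ge c\sum_i2^i\kappa_i\ge cD(v)\ge cb_n.
\]
Finally, by \eqref{e:sand}, $D(v)\ge mH$, where $H=\int_0^v\min\{1,p(u)\Psi(n/m)\}\,du\to\infty$. Given $A>1$, choose $u_A$ with $p(u_A)\le1/A$. As soon as $\Psi(n/m)\ge A$, we have $\int_0^vp(u)\,du\le u_A+H/A$. Thus $m\int_0^vp(u)\,du=o(D(v))=o(\Delta)$.
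\end{proof}

\subsection{The sequence}

We choose $n(1)<n(2)<\cdots$ in $\mathcal N$ inductively. Write $m(k)$, $v(k)$, $\delta(k)$, $\Delta(k)$ and $\nu_k$ for the objects attached to $n(k)$, and put $q(k)=m(k)/n(k)$ and $\ell_k=\ell(v(k))$. If $n(k)$ grows fast enough, then $m(k)\ge2$ and $v(k)$ are increasing, $n(k)p(v(k))\ge1$, $\sum_k\delta(k)\le1/2$, and
\begin{equation}\label{e:lac}
q(k+1)\le\min\Bigl\{\frac{q(k)}2,\ \frac1{\ell_k\Phi(\ell_k)},\ \frac1{kn(k)}\Bigr\},\qquad m(k)+v(k)\le\log n(k+1).
\end{equation}
In particular, $\sum_{i>k}q(i)\le2q(k+1)$. Also $q(k)\le\delta(k)$, by Lemma~\ref{l:nu}(a).

Independently for all $k\ge1$ and $i\in\mathbb Z$, start a \emph{$k$-burst} at time $i$ with probability $1/(8n(k))$. It covers the times $i,\dots,i+m(k)-1$. A given time is covered by a $k$-burst with probability at most $q(k)$, so almost surely this happens for finitely many $k$ only. Let $\tau_j$ be the largest $k$ such that a $k$-burst covers $j$, and let $\tau_j=0$ if there is none.

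Put $\pi_k=\Pr(\tau_j=k)$. Then $\pi_k\le q(k)$ for $k\ge1$, and $\pi_0\ge1/2$. By Lemma~\ref{l:nu}(a),
\[
\nu_0=\pi_0^{-1}\Bigl(F-\sum_{k\ge1}\pi_k\nu_k\Bigr)
\]
is a probability measure, $\nu_0\le2F$, and
\begin{equation}\label{e:rare}
\sum_{k\ge1}\pi_k\nu_k(|z|>u)\le p(u)\sum_{k:\,v(k)>u}\delta(k)=o(p(u)),\qquad u\to\infty.
\end{equation}
Let $\zeta_{j,k}$, $j\in\mathbb Z$, $k\ge0$, have law $\nu_k$ and be independent of each other and of the bursts. The sequence
\[
Z_j=\zeta_{j,\tau_j}
\]
is strictly stationary and has marginal law $F$.

\subsection{Verification of the hypotheses}

\emph{The mixing rate.} Erase all bursts that start at times $\le0$. The resulting version of $(Z_j)_{j\ge l}$ is independent of $(Z_j)_{j\le0}$. It differs from the original only if an erased burst covers a time $\ge l$. Let $k$ be the first index with $m(k)>l$. The probability of this event is at most $\sum_{i\ge k}q(i)/8\le q(k)/4$. Hence, by the minimality in the definition of $m_n$,
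\[
\beta(l)\le\frac{q(k)}2\le\frac{m(k)-1}{n(k)}<\phi(m(k)-1)\le\phi(l).
\]

\emph{Condition \LD.} The vector $\zeta_{1,0}$ is independent of $(Z_j)_{j\ge2}$. Splitting according to whether $\tau_1=0$ and using \eqref{e:rare}, we get
\[
\Pr\bigl(|Z_1|>u,\ \max_{2\le j\le r}|Z_j|>u\bigr)\le o(p(u))+2rp(u)^2,
\]
where the first term does not depend on $r$. Thus \eqref{e:ld} holds for every $r_n=o(n)$. Sequences $r_n,l_n$ meeting the other requirements of \LD{} exist by strong mixing.

\emph{Condition \textbf{M}$(\Phi)$.} Fix $u>0$ and let $k\ge1$ be the first index with $v(k)>u$. Write $p=p(u)$, $\ell=\ell(u)$, $n=n(k)$ and $m=m(k)$. No exceedance of $u$ occurs at a time with $1\le\tau_j<k$. Hence $N_\ell(u)=N^0+N^k+N^>$, where the three terms count the exceedances with $\tau_j=0$, $\tau_j=k$ and $\tau_j>k$. It suffices to bound their $\Phi$-moments separately.

Since $N^>\le\ell\le\ell_k$, \eqref{e:lac} gives
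\[
\E\,\Phi(N^>)\le\Phi(\ell_k)\,\ell_k\cdot2q(k+1)\le2.
\]
Given the bursts, $N^0$ and $N^k$ are sums of independent Bernoulli variables. The conditional mean of $N^0$ is at most $2p\ell\le4$, so $\E\,\Phi(N^0)\le C$ by \eqref{e:ber}.

For $N^k$, put $w=1\vee mp$ and $y=np/w=\min\{np,n/m\}\ge1$. Let $J$ be the number of $k$-bursts that meet $[1,\ell]$. It is binomial, and
\[
\E J\le\frac{m+2/p}{8n}\le\frac1y.
\]
Note that $\min\{1,\ell/m\}\le2/w$. By Lemma~\ref{l:nu}(b) and \eqref{e:lam}, the conditional mean $\Lambda$ of $N^k$ satisfies
\[
\Lambda\le\frac{C\lambda_n^*(u)}m\,J\min\{m,\ell\}\le CJ\Psi(y).
\]
Using both parts of \eqref{e:ber}, we obtain
\[
\E\,\Phi(N^k)\le C(1+\E\,\Phi(\Lambda))\le C(1+y\,\E J^R)\le C.
\]
None of these constants depends on $u$.

\emph{Inequality \eqref{e:pair}.} Suppose that $\Phi(x)=x^2$ and that \eqref{B} fails. Keep the notation just introduced and put $g_i=\nu_i(|z|>u)$. Conditional independence and the Cauchy--Schwarz inequality give, for $j\ge2$,
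\[
\Pr(|Z_1|>u,\ |Z_j|>u)=\E(g_{\tau_1}g_{\tau_j})\le\sum_{i\ge0}\pi_ig_i^2\le4p^2+q(k)g_k^2+2q(k+1).
\]
By Lemma~\ref{l:nu}(b) and the choice of $\lambda_n$, we have $g_k\le Cp\,q(k)^{-1/2}$. By \eqref{e:lac}, $q(k+1)\le\ell_k^{-2}\le p^2$. This proves \eqref{e:pair}.

\subsection{Absence of a stable limit}

Let $k\to\infty$, and write $n,m,v,\Delta$ for $n(k),m(k),v(k),\Delta(k)$. Define $\tau_j'$ in the same way as $\tau_j$, but using only the $i$-bursts with $i<k$, and put $Z_j'=\zeta_{j,\tau_j'}$. The law of $Z_j'$ is at most $3F$. Let $\Gamma$ be the set of $j\in[1,n]$ covered by $k$-bursts, and let $J_k$ be the number of $k$-bursts that start in $[1,n]$. The pair $(\Gamma,J_k)$ is independent of $\{Z_j'\}$, and $J_k$ converges in distribution to a Poisson variable $J_\infty$ with mean $1/8$.

By \eqref{e:lac}, with probability tending to $1$ no $i$-burst with $i>k$ meets $[1,n]$. Since $q(k)\to0$, with probability tending to $1$ the $k$-bursts meeting $[1,n]$ are disjoint and contained in $[1,n]$. On these events $\#\Gamma=mJ_k$ and
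\begin{equation}\label{e:dec}
\sum_{j\le n}Z_j=\sum_{j\le n}Z_j'+\sum_{j\in\Gamma}\zeta_{j,k}-\sum_{j\in\Gamma}Z_j'.
\end{equation}

The last sum is $o_{\Pr}(\Delta)$. Indeed, $\E\,\#\Gamma\le m$. The probability that one of its terms exceeds $v$ in norm is therefore at most $3mp(v)\to0$. The norms of the other terms have total mean at most $3m\int_0^vp(u)\,du=o(\Delta)$.

Given the bursts, on the same events, $\sum_{j\in\Gamma}\langle\zeta_{j,k},e\rangle$ has mean $J_k\Delta$ and variance at most $J_k\Delta v$. As $v=o(b_n)=o(\Delta)$, it equals $J_k\Delta+o_{\Pr}(\Delta)$.

To treat the first sum on the right of \eqref{e:dec}, put $\mu=\int_{|z|\le b_n}z\,\nu_0(dz)$. Since $\alpha\ge1$, we have $|\mu|\le n^{o(1)}$. Write
\[
\sum_{j\le n}Z_j'=\sum_{j\le n,\ \tau_j'=0}(\zeta_{j,0}-\mu)+\sum_{j\le n}V_j,\qquad V_j=\mu I(\tau_j'=0)+Z_j'I(\tau_j'\ne0).
\]
The $V_j$ are $m(k-1)$-dependent and bounded in norm by $|\mu|+v(k-1)$. By \eqref{e:lac},
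\[
\E\Bigl|\sum_{j\le n}(V_j-\E V_j)\Bigr|^2\le n^{1+o(1)}=o(b_n^2).
\]
In the same way, $n^{-1}\#\{j\le n:\tau_j'=0\}\to\pi_0$ in probability. By \eqref{e:rare}, $n\nu_0(b_n\,\cdot)\to\Pi/\pi_0$ vaguely. The classical stable limit theorem, applied conditionally on the bursts, now gives
\[
b_n^{-1}\Bigl(\sum_{j\le n}Z_j'-n\E V_1\Bigr)\xrightarrow{d}X(1).
\]

By Lemma~\ref{l:nu}(c), we may pass to a subsequence along which $b_n/\Delta\to t\in[0,\infty)$. From \eqref{e:dec} we conclude that
\[
\Delta^{-1}\Bigl\langle\sum_{j\le n}Z_j-n\E V_1,\ e\Bigr\rangle\xrightarrow{d}t\langle X(1),e\rangle+J_\infty,
\]
where the two terms on the right are independent. The limit is infinitely divisible and its L\'evy measure has an atom at $1$. It is therefore non-degenerate and not stable. By the convergence of types theorem, no affine normalization of $\sum_{j\le n}\langle Z_j,e\rangle$ converges along the full sequence to a non-degenerate stable law. In particular, $X_n$ does not converge to $X$. \qed

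\end{document}
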